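\documentclass{article}
\usepackage[totalwidth=400pt, totalheight=600pt]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\HH}{\mathbb{H}^3}

\begin{document}

\title{Double curves of filling Dehn surfaces, triangular presentations and hyperbolic volume.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Johansson diagram of a filling Dehn sphere of a closed 3-manifold $M$ gives a presentation of $\pi_1(M)$ with a generator for each double curve and relators of length three. Let $n$ be the least number of generators of any presentation of $\pi_1(M)$ with relators of length at most three, the number of relators being unrestricted. We prove that the least number of double curves of a nulhomotopic filling Dehn surface of $M$ is $n$ or $n+1$, and that the simplicial volume of $M$ is bounded linearly by $n$. For hyperbolic $M$ we determine both numbers up to a universal factor: they are comparable with $\vol(M)+\sum\log(1/\ell(\gamma))$, where $\gamma$ runs over the short closed geodesics. In particular, the inequalities of Cooper, White and Agol--Liu remain true when one counts generators and ignores relators. (Math. Subject Classification: 57K30, 57K32, 20F05)
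\end{abstract}

\section{Introduction.}

In what follows $M$ is a closed, connected, orientable 3-manifold, $G$ is its fundamental group and $\tilde M$ is its universal cover.

A \textit{Dehn surface} in $M$ is the image $\Sigma$ of a general position immersion $f:S\to M$ of a closed orientable surface, its \textit{domain}. It \textit{fills} $M$ if its stratification by multiplicity is a cell decomposition of $M$. Montesinos \cite{Mo}, following Haken \cite{Ha}, showed that every $M$ has a nulhomotopic filling Dehn sphere. The manifold can be recovered from the \textit{Johansson diagram} of this sphere, the system of curves in $S^2$ lying over its double curves. Vigara \cite{V} found moves relating any two such diagrams of $M$, and proposed to use filling Dehn surfaces to measure the complexity of $M$.

A diagram has two natural sizes. One is the number of triple points. A filling Dehn surface is dual to a cubulation, so this leads to invariants comparable with the number of tetrahedra needed to triangulate $M$ (see \cite{Am,LV}). The other is the number of double curves, which may be far smaller. Haken observed that the diagram of a filling Dehn sphere gives a presentation of $G$ with one generator for each double curve and one relator of length three for each triple point \cite[\S14.2]{V}. Our purpose is to find out what this second size measures.

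\begin{definition}
We denote by $d(M)$ the least number of double curves of a nulhomotopic filling Dehn surface of $M$ with connected domain, of any genus. We denote by $n(G)$ the least number of generators of a presentation of $G$ whose relators have length at most three.
\end{definition}

The first result says that Haken's presentation can be made optimal, up to one generator.

\begin{theorem}\label{TA}
For every $M$,
\[ n(G)\le d(M)\le n(G)+1 .\]
Moreover, every filling Dehn sphere of $M$ has at least $n(G)$ double curves.
\end{theorem}

The other two results relate these numbers to geometry. Let $\|M\|$ be the simplicial volume of $M$, and $v_3$ the volume of the regular ideal tetrahedron.

\begin{theorem}\label{TB}
If $G\neq1$, then $v_3\|M\|\le 2\pi(2n(G)-1)$. In particular, a filling Dehn sphere of a hyperbolic manifold $M$ has more than $\vol(M)/4\pi$ double curves.
\end{theorem}

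For hyperbolic $M$ put
\[ h(M)=\vol(M)+\sum_{\ell(\gamma)<\varepsilon}\log\frac1{\ell(\gamma)} ,\]
where the sum is over primitive closed geodesics, $\ell$ denotes length, and $\varepsilon$ is a universal constant fixed in section \ref{Pre}.

\begin{theorem}\label{TC}
There is a universal constant $C$ such that every closed orientable hyperbolic 3-manifold $M$ satisfies
\[ C^{-1}h(M)\le n(G)\le d(M)\le C\,h(M). \]
\end{theorem}

The closest earlier results concern the \textit{presentation length} of $G$, which is the least number of relators of length three in a presentation as above. Cooper \cite{Co} proved that $\vol(M)$ is less than $\pi$ times this number. White \cite{Wh} bounded the diameter of $M$ in terms of it, and Agol and Liu \cite{AL} made that bound linear. Delzant and Potyagailo \cite{DP} showed that the volume is comparable with a relative presentation length, which disregards elementary subgroups. These results count relators, and for a Dehn sphere this means triple points. A set of $n$ generators can satisfy of the order of $n^2$ relations of length three, so they give only quadratic bounds in $n(G)$. Theorem \ref{TC} gives a linear bound, controls all the Margulis tubes at once, and is sharp for each manifold up to the constant.

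The main idea in Theorems \ref{TB} and \ref{TC} is to replace the presentation complex by the convex hull of $2n+1$ points of an orbit. This hull contains every triangle at the base point, however many there are, and its boundary has area $O(n)$. (The linear size of hyperbolic convex hulls is well known; compare \cite{BE}.) Once this is done, the volume estimate follows Cooper's plan. Inside the tubes we use the coarea formula as in \cite{Wh,AL}, but we replace their homological estimates by a simultaneous approximation argument, modelled on the rectification principle of additive number theory \cite{BLR}. The proof of Theorem \ref{TA} combines the inflating and piping constructions of \cite{V} with the binding ties and folds of Stallings \cite{St1,St2}.

The paper is organized as follows. Section \ref{Pre} contains preliminaries. Sections \ref{Pat} to \ref{Inf} prove Theorem \ref{TA}, and section \ref{Hull} proves Theorem \ref{TB}. The two halves of Theorem \ref{TC} are proved in sections \ref{Tubes} and \ref{Short}, which do not depend on sections \ref{Pat} to \ref{Inf} except through the statement of Theorem \ref{TA}. In section \ref{Misc} we give some consequences and say what remains open.

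\section{Preliminaries.\label{Pre}}

We pass freely between the smooth and PL categories. The letter $C$, and the symbol $O(\cdot)$, refer to universal constants that may change from line to line.

A Dehn surface $\Sigma$ divides $M$ into triple points, \textit{edges}, \textit{faces} and \textit{regions}. It fills $M$ exactly when all edges, faces and regions are open cells \cite[Proposition 3]{V}.

For a finite set $X\subset G-\{1\}$, let $K_X$ be the simplicial 2-complex with vertex set $G$, an edge $\{g,gx\}$ for each $g\in G$ and $x\in X$, and a triangle on each triple of mutually adjacent vertices. We call $X$ \textit{triangular} if $K_X$ is connected and simply connected. This happens exactly when $X$ generates $G$ and the relations of length at most three that it satisfies are defining relations. Thus $n(G)$ is the least size of a triangular set. We always assume that no element of $X$ is the inverse of a different one.

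We will use the following standard fact (see \cite{Mac,Bj}).

\begin{lemma}\label{nerve}
If a simply connected polyhedron is covered by connected open sets, or by a locally finite family of connected subpolyhedra, then the nerve of the cover is connected and simply connected.
\end{lemma}

Suppose that the domain of $\Sigma=f(S)$ is connected and that $f$ has a lift $\tilde f:S\to\tilde M$. If $f(s)=f(s')$, then $\tilde f(s)=g\tilde f(s')$ for a unique $g\in G$. Up to inversion, $g$ is constant along each double curve. We call it the \textit{label} of the curve.

\begin{proposition}\label{lower}
If such a Dehn surface fills $M$, then its nontrivial labels form a triangular set. In particular it has at least $n(G)$ double curves.
\end{proposition}

\begin{proof}
The preimage of $\Sigma$ is the 2-skeleton of a cell decomposition of $\tilde M$, so it is simply connected. It is covered by the connected sets $g\tilde f(S)$. Let $X$ contain one element from each pair $\{g,g^{-1}\}$ of nontrivial labels. The 2-skeleton of the nerve of this cover lies in $K_X$ and contains all its edges. Now apply Lemma \ref{nerve}.
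\end{proof}

Every Dehn sphere lifts, and so does every nulhomotopic Dehn surface. This proves the lower bounds in Theorem \ref{TA}.

Finally, let $M$ be hyperbolic and let $\mu<1$ be a Margulis constant. The $\mu$-thin part of $M$ is a union of disjoint open round tubes $W_\gamma$ about the primitive closed geodesics of length less than $\mu$. Let $\rho_\gamma$ be the radius of $W_\gamma$. If $\gamma$ has length $\ell$ and rotation angle $\vartheta$, its $k$-th power moves a point at distance $r$ from its axis by a distance $D$ with
\[ \sinh^2(D/2)=\cosh^2r\,\sinh^2(k\ell/2)+\sinh^2r\,\sin^2(k\vartheta/2). \]
By the pigeonhole principle, some $k\le\ell^{-1/2}$ has $k\vartheta$ within $2\pi\ell^{1/2}$ of $2\pi\mathbb Z$. Hence we have the familiar estimates
\begin{equation}\label{radius}
C^{-1}\ell(\gamma)^{-1/2}\le\cosh\rho_\gamma\le C\,\ell(\gamma)^{-1}.
\end{equation}
We fix $\varepsilon<\mu$ so small that $\ell(\gamma)<\varepsilon$ implies $\rho_\gamma\ge5$, and we call these geodesics \textit{short}. The tube of a short geodesic contains an embedded ball of radius $\mu/8$ touching its boundary, so the number $s$ of short geodesics is $O(\vol M)$. Also $\area(\partial W_\gamma)=2\coth\rho_\gamma\cdot\vol(W_\gamma)\le3\vol(W_\gamma)$.

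\section{Patterns.\label{Pat}}

Fix a triangular set $X$, and let $M_0$ be $M$ minus an open ball. By a \textit{relator} we mean a cyclically reduced word in $X^{\pm1}$, of length two or three, that is trivial in $G$.

Consider a compact polyhedron $\Pi\subset M_0$, transverse to $\partial M_0$, which is a surface except along some disjoint curves, the \textit{junctions}. Along a junction, $\Pi$ looks like two or three half-planes with a common edge. The components of $\Pi$ minus the junctions are its \textit{walls}, and the components of $M_0-\Pi$ are its \textit{rooms}. Suppose that each wall is co-oriented and marked with an element of $X$. Then a generic path spells a word in $X^{\pm1}$. We call $\Pi$ a \textit{pattern} if every generic loop at the base point spells a word representing its own class in $G$.

\begin{lemma}[Key Lemma 1]\label{K1}
There is a pattern with exactly one room and exactly one wall for each $x\in X$.
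\end{lemma}

\begin{proof}
We first construct some pattern. Write $M_0$ as a 0-handle, containing the base point, with 1-handles and 2-handles attached. In each 1-handle place parallel transverse disks spelling a word for the class of its core. The attaching circle of a 2-handle $D^2\times I$ then spells a word that is trivial in $G$. The graph dual to a van Kampen diagram for this word lies in $D^2$, and we take its product with $I$. This gives a pattern. (Such transversality pictures are used for spines in \cite{FR}.)

To a pattern we associate the connected graph $\Gamma$ whose vertices are the rooms and whose edges are the walls. The marks define a map from $\Gamma$ to the wedge of circles indexed by $X$. Let $H$ be the image of $\pi_1(\Gamma)$ in the free group $F(X)$. By the definition of pattern, $H$ maps onto $G$. So $F(X)$ is generated by $H$ and finitely many conjugates $wrw^{-1}$ of relators.

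For each of these conjugates take a small ball in the room of the base point. Place in it concentric spheres spelling $w$. Inside the innermost sphere place a circle spanned by two or three disks, marked so that a loop around the circle spells $r$. The result is again a pattern, and $wrw^{-1}$ has been added to $H$. So we may assume that $H=F(X)$.

Suppose that two different walls with the same mark are both adjacent to some room, both on their positive side or both on their negative side. Join them by a thin tube along an arc in that room. The room remains connected and the result is a pattern. In $\Gamma$ two edges have been folded together, which does not change $H$. Each such step reduces the number of walls, so we reach a pattern for which $\Gamma$ immerses in the wedge of circles. An immersion of a connected graph in a wedge of circles that is onto on fundamental groups is an isomorphism \cite{St2}.
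\end{proof}

Take a pattern as in Key Lemma 1 and lift it to the preimage $\tilde M_0\subset\tilde M$. Give each lifted room the \textit{colour} $a\in G$ spelled by a path reaching it from the base point. There is exactly one room of each colour. Let $D_a$ be its closure, so that $gD_a=D_{ga}$. The rooms around any point have different colours, mutually adjacent in $K_X$. Therefore:
\begin{enumerate}
\item[(a)] each $D_a$ is a compact connected 3-manifold;
\item[(b)] for $a\ne b$ the set $D_a\cap D_b$ is a compact surface, empty unless $a^{-1}b\in X^{\pm1}$;
\item[(c)] the components of these surfaces fall into at most $|X|$ orbits under $G$, because each contains a lift of a wall.
\end{enumerate}

\section{Piping double curves together.\label{Pip}}

The next operation is a variant of the spiral piping of \cite[\S5]{V}. We describe it in full because we need its effect on the double curves.

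\begin{lemma}\label{pipe}
Let $\Sigma$ be a filling Dehn surface with oriented domain, and let $A,A',B$ be its sheets at a triple point $P$. We can modify $\Sigma$ in a small ball about $P$ to obtain a filling Dehn surface such that:
\begin{enumerate}
\item the domain changes by an oriented tube joining $A$ to $A'$;
\item the double curves change only by a band sum of the arcs $A\cap B$ and $A'\cap B$;
\item there is still a triple point of the sheets $A,A',B$ in the ball, and the double curves through it come from the three curves through $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates with $A=\{x=0\}$, $A'=\{y=0\}$ and $B=\{x+y=z\}$, such that $A$ is co-oriented by increasing $x$ and $A'$ by decreasing $y$. Take a function $p(z)$ that equals $z$ for $|z|\ge2$, satisfies $|p|\le2$ on $[-2,2]$, and has exactly three zeros $-1,0,1$, all simple. Replace $B$ by $\{x+y=p(z)\}$ in the zone $|x-y|\le5$, and interpolate with the old $B$ in $5\le|x-y|\le6$. The interpolation takes place away from $A$ and $A'$.

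Put $t=x+y-p(z)$. Looking at the planes $z=\mathrm{const}$, we see that the old faces and regions keep their topological type. Two new regions appear:
\[ T_+=\{x,y>0,\ t<0,\ -1<z<0\},\qquad T_-=\{x,y<0,\ t>0,\ 0<z<1\}. \]
Each is a ball bounded by three new 2-gons. So the surface still fills $M$. We call these new regions and faces \textit{small}.

Near the origin we name the cells by the signs of $(x,y,t)$. Thus $T_+=(+,+,-)$ and $T_-=(-,-,+)$. Join $A$ to $A'$ by a thin tube along a short arc in the face $(+,-,0)$. The arc lies on the positive side of both sheets, so the tube is oriented. It meets $B$ in two parallel arcs, which produce the band sum, and it has no other intersections.

The face $(+,-,0)$ is cut into two disks, and the regions $(+,-,\pm)$ lose a collar of an arc in their boundary. Apart from this, five pairs of cells are joined by boundary connected sum. They are the regions
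\[ (-,-,+)\ \text{and}\ (+,+,+),\qquad (+,+,-)\ \text{and}\ (-,-,-), \]
and the faces
\[ (0,-,+)\ \text{and}\ (+,0,+),\qquad (+,0,-)\ \text{and}\ (0,-,-),\qquad (+,+,0)\ \text{and}\ (-,-,0). \]
The first member of each pair is small and occurs nowhere else in the list. Hence all faces and regions are still cells. The new edges end at triple points, so they are cells too. The triple point at $z=1$ satisfies 3.
\end{proof}

\section{Inflating a pattern. Proof of Theorem \ref{TA}.\label{Inf}}

We keep the notation of section \ref{Pat}. Triangulate $M_0$ with the pattern as a subcomplex and take the barycentric subdivision. Extend it to $M$ by coning $\partial M_0$ to a new vertex $*$, and lift it to $\tilde M$. For a vertex $v$ of $\tilde M_0$ put $\mathcal C(v)=\{a:v\in D_a\}$. Because the subdivision is barycentric, each $D_a$ is a full subcomplex, and the sets $\mathcal C(v)$ at the vertices of any simplex of $\tilde M_0$ are nested.

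Let $\lambda_v$ be the barycentric coordinate of $v$. For $a\in\mathcal C(v)$ choose a \textit{level} $\delta(v,a)\in(0,1/4)$, with $\delta(gv,ga)=\delta(v,a)$ and with different levels for different $a$. The sphere
\[ \Sigma(v,a)=\{\lambda_v=\delta(v,a)\} \]
is given the colour $a$. Two of these spheres meet, in one circle, exactly when their vertices span an edge. Three meet, in two points, exactly when their vertices span a triangle. No four meet. The intersections are transverse, since the coordinates $\lambda_v$ involved are part of a local product structure. By (b) and the nesting, spheres that meet have equal or adjacent colours.

The spheres project to a Dehn surface $\Sigma_0$ in $M$. We identify its domain with the disjoint union of the spheres of colour $1$, and orient it.

\begin{lemma}
$\Sigma_0$ fills $M$.
\end{lemma}

\begin{proof}
For each vertex $v\ne*$ of $M$, its levels divide $[0,1]$ into points and intervals. Call the interval containing $0$ \textit{low} and the one containing $1$ \textit{high}. Prescribe one of these pieces for each $\lambda_v$, and let $E$ be the resulting subset of $M$. It suffices to show that $E$ is an open cell when it is not empty.

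If some vertex has its high piece prescribed, call it $v_0$. Otherwise put $v_0=*$. In the second case $\lambda_*>0$ on $E$, because four numbers less than $1/4$ cannot add up to $1$. So $v_0$ and the vertices whose piece is not low span a simplex $\sigma$, and $E$ lies in the open star of $\sigma$. Take a point of $E$ and transfer to $v_0$ all its weight outside $\sigma$. This gives a point $p\in E\cap\sigma$. The set $E$ is defined by linear equations in the coordinates of $\sigma$ and by strict linear inequalities, all satisfied at $p$. It is therefore an open cone from $p$ on a sphere, that is, an open cell.
\end{proof}

Call two double curves \textit{neighbours} if at some triple point they have the form $A\cap B$ and $A'\cap B$, where the sheets $A$ and $A'$ have the same colour in $\tilde M$.

\begin{lemma}\label{classes}
The equivalence relation generated by being neighbours has at most $|X|+1$ classes on the double curves of $\Sigma_0$.
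\end{lemma}

\begin{proof}
We work in $\tilde M$. Fix colours $a,b$, possibly equal, and put $E=D_a\cap D_b$. Write $[u,v]=\Sigma(u,a)\cap\Sigma(v,b)$ for adjacent vertices $u\in D_a$ and $v\in D_b$. By the nesting, at least one of $u,v$ lies in $E$.

If $u,u',v$ span a triangle, then $[u,v]$ and $[u',v]$ are neighbours. For $v\in E$ the link of $v$ in $D_a$ is connected, by (a). So all the circles $[\,\cdot\,,v]$ lie in one class $\kappa(v)$. In the same way, all the circles $[v,\cdot\,]$ lie in one class $\kappa'(v)$.

If $uv$ is an edge of $E$, then $\kappa'(u)=\kappa(v)$. Every vertex $v$ of $E$ lies in a triangle $uvw$ of $E$, and so
\[ \kappa(v)=\kappa'(u)=\kappa(w)=\kappa'(v). \]
Hence each component of $E$ accounts for only one class. Modulo $G$, the case $a=b$ gives one class by (a), and the case $a\ne b$ gives at most $|X|$ by (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
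By Proposition \ref{lower}, only the upper bound remains. Take $|X|=n(G)$. We apply Lemma \ref{pipe} repeatedly to $\Sigma_0$, always with $A$ and $A'$ of the same colour. Then the colouring persists, and so does the lift of the domain to $\tilde M$. By part 3 of the lemma, curves that are neighbours remain neighbours or become equal.

Suppose that the domain is disconnected. Since $D_1$ is connected, it has a triangle $uvw$ such that $\Sigma(u,1)$ and $\Sigma(v,1)$ lie in different components of the domain. Take these as $A$ and $A'$, and take $B=\Sigma(w,1)$. The curves $A\cap B$ and $A'\cap B$ are different, because their sheets lie in different pairs of components. So the piping merges two neighbours, and it also merges two components. After finitely many steps the domain is a 2-sphere.

Now, as long as there are two different double curves that are neighbours, merge them by Lemma \ref{pipe}. The number of curves drops at each step. At the end each class of Lemma \ref{classes} has become a single curve. We have obtained a filling Dehn surface with connected domain $S$ and at most $n(G)+1$ double curves.

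Its lift $\tilde f:S\to\tilde M$ is obtained from spheres bounding balls by oriented tubes lying in balls, so $\tilde f_*[S]=0$ in $H_2(\tilde M)$. As $\tilde M$ is simply connected, $\tilde f$ factors up to homotopy through $S^2$, and it is nulhomotopic by the Hurewicz theorem.
\end{proof}

\section{Convex hulls. Proof of Theorem \ref{TB}.\label{Hull}}

Let $X$ be a triangular set with $n=n(G)\ge1$ elements, and put $Y=\{1\}\cup X^{\pm1}$. Thus $|Y|\le2n+1$, and every simplex of $K_X$ containing $g$ has its vertices in $gY$.

By geometrization \cite{MT}, we can cut $M$ along the spheres of a prime decomposition and along incompressible tori so that, after capping the spheres, each piece is Seifert fibered or has hyperbolic interior of finite volume. If $M_1,M_2,\dots$ are the hyperbolic interiors, then $v_3\|M\|=\sum\vol(M_i)$ \cite{Gr,So}.

The lifts of the spheres and tori cut $\tilde M$ into \textit{blocks}, and the dual graph is a tree. A block $u$ lying over $M_i$ is a copy of $\HH$ with some balls and horoballs removed. Its stabilizer $G_u\cong\pi_1(M_i)$ acts on this $\HH$ as a lattice. Fix a point $o$ in the interior of some block. We define
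\[ y_u:G\to\HH\cup\{\text{parabolic points of }G_u\} \]
as follows. If $go\in u$, then $y_u(g)=go$. Otherwise $go$ lies beyond exactly one boundary component of $u$, and $y_u(g)$ is the centre of the corresponding ball or horoball. These maps are equivariant: $y_{g'u}(g'g)=g'y_u(g)$.

Using the projective model, we extend $y_u$ affinely over the simplexes of $K_X$. This gives a map from $K_X$ to the closed ball $\HH\cup\partial\HH$. If $M$ is itself hyperbolic there is only one block, and $y_u(g)=go$.

\begin{lemma}\label{link}
Let $A$ be the axis of a loxodromic element $\gamma\in G_u$, and let $\mathcal N$ be a closed metric neighbourhood of $A$. There is an edge loop in $K_X$ whose image under $y_u$ misses $\mathcal N$ and links $A$ once.
\end{lemma}

\begin{proof}
Remove from $\HH$ an invariant family of disjoint open horoballs missing $A$, one at each parabolic point. Then $G_u$ acts cocompactly on the remainder $H_0$.

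There are loops in $H_0$, arbitrarily far from $A$, that link $A$ once. Indeed, take a very large circle around $A$, and replace each of its arcs inside a horoball by an arc in the bounding horosphere. Modulo $\gamma$, only finitely many horospheres meet a given metric neighbourhood of $A$, each in a bounded set. So the new arcs can avoid that neighbourhood.

Fix $p\in H_0$. By cocompactness, a homotopy moving points a bounded distance turns any of these loops into a polygon with vertices $g_jp$, where the elements $g_j^{-1}g_{j+1}$ belong to a fixed finite set $E\subset G_u$. For each $e\in E$ choose an edge path in $K_X$ from $1$ to $e$. Let $R$ be the convex hull of $p$, of $Ep$, and of the images of these paths.

The polyhedron $R$ has finitely many vertices, and its ideal vertices are parabolic. So its $G_u$-translates form a locally finite family in $\HH$. Hence $gR$ misses $\mathcal N$ whenever $gp$ is far enough from $A$. The translates of the chosen paths by the $g_j$ form an edge loop, whose image is homotopic to the polygon inside $\bigcup g_jR$. If the original loop is far enough from $A$, this is the required edge loop.
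\end{proof}

Let $P_u$ be the convex hull of $y_u(Y)$, and let $k_u=|y_u(Y)|$. If $P_u$ has empty interior we put $\partial P_u=P_u$. Let $\Delta_i\subset M_i$ be the union of the projections of $\partial P_u$, over all blocks $u$ lying over $M_i$. Only finitely many blocks have $k_u\ge2$, so $\Delta_i$ is a finite union of geodesic triangles, segments and points.

\begin{lemma}[Key Lemma 2]\label{K2}
Every loop in $M_i$ with loxodromic holonomy meets $\Delta_i$. Moreover,
\[ \sum_i\area(\Delta_i)\le2\pi(2n-1). \]
\end{lemma}

\begin{proof}
Fix a block $u$ over $M_i$. The loop lifts to a line $c$ in $\HH$, at bounded distance from an axis $A$. By Lemma \ref{link}, the image of some edge loop of $K_X$ links $c$ once. This edge loop bounds a disk in $K_X$, so $c$ meets the image of some simplex. Hence $c$ meets the convex hull of $y_u(gY)$ for some $g\in G$. This hull is $gP_{g^{-1}u}$. The endpoints of $A$ are not parabolic, so $c$ is not contained in the hull and must meet its boundary. This boundary projects into $\Delta_i$.

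If $k_u\ge3$, then $\partial P_u$ is a union of at most $2k_u-4$ triangles, each of area at most $\pi$. Now attach to the dual tree a leaf for each $g\in Y$, at the block containing $go$. In the subtree spanned by these leaves, a block with $k_u\ge3$ has valence at least $k_u$. Therefore $\sum(k_u-2)\le|Y|-2\le2n-1$, where the sum is over these blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Let $\Omega$ be a component of $M_i-\Delta_i$. By Key Lemma 2 its holonomy has no loxodromic elements, so it is trivial or parabolic. In both cases it preserves a Busemann function. The gradient of this function descends to a unit vector field on $\Omega$ with divergence $2$. The divergence theorem gives $2\vol(\Omega)\le\area(\partial\Omega)$; the cusps contribute nothing, because their cross-sections have area tending to zero. Each triangle of $\Delta_i$ has two sides, so adding over $\Omega$ we get $\vol(M_i)\le\area(\Delta_i)$. The first statement now follows from Key Lemma 2, and the second from Proposition \ref{lower}.
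\end{proof}

\section{Margulis tubes.\label{Tubes}}

From now on $M=\HH/G$ is hyperbolic. We keep $X$, $Y$ and $n$ as in section \ref{Hull}, and we choose $o\in\HH$ outside the lifts of the open tubes $W_\gamma$. We identify each edge $(v,w)$ of $K_X$ with the segment $[vo,wo]$.

Let $P$ be the convex hull of $Yo$ and three more points, chosen so that $P$ has nonempty interior. It has $m\le2n+4$ vertices, and $\area(\partial P)\le2\pi m$.

Let $\gamma$ be short. For $r\in(\rho_\gamma-1,\rho_\gamma)$, consider the lifts $U$ of the closed tube of radius $r$ about $\gamma$. They are convex and miss the orbit of $o$. Let $L_\gamma(r)$ be the sum of the lengths of $\partial P\cap\partial U$ over these lifts. By the coarea formula, $\int L_\gamma(r)\,dr$ is at most the area of the part of $\partial P$ lying over $W_\gamma$. Using Sard's theorem, we can thus choose radii $r_\gamma$ such that every $\partial U$ is transverse to the faces, edges and vertices of $P$, and such that the numbers $L_\gamma=L_\gamma(r_\gamma)$ satisfy
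\begin{equation}\label{sumL}
\sum_\gamma L_\gamma\le2\pi m+s .
\end{equation}

Let $k(U)$ be the number of components of $P-int(U)$. Let $J_\gamma$ be the sum of $k(U)-1$ over those lifts of the tube of $\gamma$ with $k(U)\ge3$.

\begin{lemma}\label{tree}
$\sum_\gamma J_\gamma\le2m$.
\end{lemma}

\begin{proof}
Suppose that $U$ meets $P$. Moving along geodesics towards an interior point of $P\cap U$, we see that each component $Q$ of $P-int(U)$ deformation retracts onto $Q\cap\partial U$. In particular, $P\cap\partial U$ has $k(U)$ components. Moreover, $Q$ contains a vertex of $P$. Indeed, a point of $Q-U$ lies in a half-space disjoint from $U$, and the intersection of this half-space with $P$ is connected and contains a vertex.

Cut $P$ along $\partial U$ for all the lifted tubes with $k(U)\ge2$. These tubes are disjoint and $P$ is a ball, so the dual graph is a tree. The piece $P\cap U$ has valence $k(U)$, and every leaf contains a vertex of $P$. Hence $\sum(k(U)-2)\le m$. Finally, $k-1\le2(k-2)$ for $k\ge3$.
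\end{proof}

\begin{lemma}[Key Lemma 3]\label{K3}
For every short geodesic $\gamma$,
\[ \sinh r_\gamma<100\cdot64^{J_\gamma}L_\gamma . \]
\end{lemma}

\begin{proof}
We drop the index $\gamma$ and put $\eta=L/\sinh r$. Suppose on the contrary that $64^J\eta\le0.01$. Fix a lifted tube $U$, with axis $A$ and stabilizer $\Lambda$. Let $\theta$ be the angle around $A$, with values in $\mathbb R/2\pi\mathbb Z$, and write $\|x\|$ for the distance from $x$ to $0$ in this circle. We will construct an integer $q\ge1$ and a real 1-cocycle $\xi$ on $K_X$ such that $\xi(e)=q\int_ed\theta$ for every edge $e$ missing $U$. This is impossible: $K_X$ is simply connected, but $\xi$ takes the value $\pm2\pi q$ on the loop of Lemma \ref{link}.

\medskip\textsl{Step 1. The angles seen from a vertex.} For $v\in G$ put $P_v=vP$ and $k_v=k(v^{-1}U)$. The polyhedron $P_v$ contains the edges of every triangle of $K_X$ at $v$. The map $v\mapsto v^{-1}U$ identifies $\Lambda\backslash G$ with the set of lifts of the tube.

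Let $Q_{v,0},\dots,Q_{v,k_v-1}$ be the components of $P_v-int(U)$, with $vo\in Q_{v,0}$, and put $F_{v,j}=Q_{v,j}\cap\partial U$. Suppose that $P_v$ meets $U$. The boundary curves of $F_{v,j}$ have length at most $L$, which is less than the length $2\pi\sinh r$ of a meridian. So they are inessential in the flat cylinder $\partial U$. By the retraction in Lemma \ref{tree}, $\theta$ has a real lift on $Q_{v,j}$. The oscillation of this lift on $F_{v,j}$ is at most $\length(\partial F_{v,j})/\sinh r$. Let $\omega_v$ be the sum of these oscillations over $j$. If $P_v$ misses $U$, then $\theta$ has a real lift on all of $P_v$, and we put $\omega_v=0$. We have
\[ \sum_{v\in\Lambda\backslash G}\omega_v\le\eta . \]

Choose points $p_{v,j}\in F_{v,j}$, equivariantly under $\Lambda$. Put $\alpha_{v,0}=0$ and $\alpha_{v,j}=\theta(p_{v,j})-\theta(p_{v,0})$. These numbers depend only on $j$ and the coset $\Lambda v$.

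For an oriented edge $e=(v,w)$ that enters $U$ at $p$ and leaves it at $p'$, put $a(e)=\theta(p')-\theta(p)$. If $e$ misses $U$, put $a(e)=0$. If $wo\in Q_{v,j}$ and $e$ meets $U$, then $p\in F_{v,0}$ and $p'\in F_{v,j}$. If $e$ misses $U$, then $j=0$. In both cases
\begin{equation}\label{near}
\|a(e)-\alpha_{v,j}\|\le\omega_v .
\end{equation}

\medskip\textsl{Step 2. The choice of $q$.} Modulo $\Lambda$ there are $J$ pairs $(v,j)$ with $k_v\ge3$ and $j\ge1$. By Dirichlet's theorem on simultaneous approximation, there is an integer $1\le q\le64^J$ with $\|q\alpha_{v,j}\|\le2\pi/64<0.1$ for all of them. Note that $q\eta\le0.01$.

If $k_v=2$, let $I_v\subset\mathbb R/2\pi\mathbb Z$ be the closed arc with centre $q\alpha_{v,1}$ and radius $q\omega_v$. Put $x(e)=q\,a(e)$. By (\ref{near}), an edge $e=(v,w)$ with $wo\in Q_{v,j}$ satisfies the following:
\begin{enumerate}
\item[(i)] if $j=0$, then $\|x(e)\|\le0.01$;
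\item[(ii)] if $k_v\ge3$, then $\|x(e)\|\le0.11$;
\item[(iii)] if $k_v=2$ and $j=1$, then $x(e)\in I_v$.
\end{enumerate}

\medskip\textsl{Step 3. The cochain.} The arcs $I_v$, for $v\in\Lambda\backslash G$, have total length at most $0.02$. So there is $\varphi\in[1,2]$ such that neither $\varphi$ nor $-\varphi$ lies in any of them. Representing angles in $(-\pi,\pi]$, define $\beta:\mathbb R/2\pi\mathbb Z\to\mathbb R$ by
\[
\beta(x)=\begin{cases}x+\pi&\text{if }x\le-\varphi,\\ x&\text{if }|x|<\varphi,\\ x-\pi&\text{if }x\ge\varphi.\end{cases}
\]
This function is odd. It has derivative $1$ at every point other than $\pm\varphi$, including $\pi$. Put
\[ \xi(e)=q\int_{e-U}d\theta+\beta(x(e)). \]
This changes sign when $e$ is reversed, and it has the required value on edges missing $U$.

\medskip\textsl{Step 4. The cocycle condition.} Consider a triangle of $K_X$ with edges $e_1=(v,w)$, $e_2=(w,u)$ and $e_3=(u,v)$. Put $x_i=x(e_i)$ and $\sigma=q\sum\int_{e_i-U}d\theta$.

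The boundary of the triangle lies in $P_v$. If it misses $U$, it is a loop in a set where $\theta$ has a real lift, so $\sigma=0$. Otherwise its part outside $U$ consists of at most three arcs, each lying in some $Q_{v,j}$ with its ends in $F_{v,j}$. In both cases
\begin{equation}\label{close}
|\sigma|\le0.03,\qquad \sigma+x_1+x_2+x_3\equiv0\pmod{2\pi}.
\end{equation}
We must show that the real number $\sigma+\sum\beta(x_i)$ vanishes. It is enough to show that it is a multiple of $2\pi$ of absolute value less than $2\pi$.

If $\|x_i\|<1/2$ for all $i$, then $\beta(x_i)$ is the representative of $x_i$ nearest to zero, and this is clear from (\ref{close}).

Suppose then that $\|x_1\|\ge1/2$. Applying (i)--(iii) to $e_1$ and to its reverse, we find that $k_v=k_w=2$, that $x_1\in I_v$ and that $-x_1\in I_w$. Applying them to the other two edges, we obtain two alternatives:
\[ \|x_3\|\le0.01\ \text{ or }\ -x_3\in I_v;\qquad\qquad \|x_2\|\le0.01\ \text{ or }\ x_2\in I_w . \]
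If the first option held in both, (\ref{close}) would give $\|x_1\|\le0.05$. If the second held in both, we would have $\|x_1+x_3\|\le0.02$, hence $\|x_2\|\le0.05$, and hence $\|x_1\|\le0.07$. Both conclusions are false. So, up to symmetry, $-x_3\in I_v$ and $\|x_2\|\le0.01$.

Since $\beta$ has derivative $1$ throughout $I_v$, the number $\beta(x_1)+\beta(x_3)=\beta(x_1)-\beta(-x_3)$ is congruent to $x_1+x_3$ and has absolute value at most $0.02$. By (\ref{close}), $\sigma+\sum\beta(x_i)$ is a multiple of $2\pi$ of absolute value at most $0.06$. So $\xi$ is a cocycle, which is the desired contradiction.
\end{proof}

\begin{proposition}\label{low}
$h(M)\le C\,n(G)$.
\end{proposition}

\begin{proof}
Key Lemma 3 gives $r_\gamma\le6+5J_\gamma+L_\gamma$. By Lemma \ref{tree} and (\ref{sumL}),
\[ \sum_\gamma\rho_\gamma\le7s+10m+(2\pi m+s). \]
By Theorem \ref{TB}, $\vol(M)<4\pi n$, and so $s=O(n)$. By (\ref{radius}), $\log(1/\ell(\gamma))\le2\rho_\gamma+C$. Adding these estimates, we get $h(M)=O(n)$.
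\end{proof}

\section{Short presentations. Proof of Theorem \ref{TC}.\label{Short}}

For the opposite inequality we treat the thick part by the usual nerve argument (compare \cite{Ge}), and we write the meridians in binary.

\begin{proposition}\label{up}
The group $G$ has a presentation in which the number of generators and the total length of the relators are both $O(h(M))$.
\end{proposition}

\begin{proof}
Outside the tubes $W_\gamma$ of the short geodesics, the injectivity radius is at least $\varepsilon/2$. Choose there a maximal $\varepsilon/4$-separated set. It has $O(\vol M)$ points. The lifts of the open balls of radius $\varepsilon/4$ about these points, together with the lifts of the tubes, cover $\HH$. By Lemma \ref{nerve}, the 2-skeleton $N$ of the nerve is simply connected. Each ball meets $O(1)$ other members of the cover, and no two tubes meet. So $N$ is the union of a subcomplex $N_0$, spanned by the balls, and of one cone for each lifted tube $W$. This cone has as its base a graph $\Gamma_W\subset N_0$. We will replace the cones by complexes on which the stabilizers act freely.

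The torus $\partial W_\gamma$ is flat, with systole at least $\mu$. Take a reduced basis $a,b$ of its lattice, so that the angle between $a$ and $b$ lies in $[\pi/3,2\pi/3]$. Divide the fundamental parallelogram into a grid of $\lceil|a|\rceil\times\lceil|b|\rceil$ cells. These have bounded geometry, and there are $O(\vol W_\gamma)$ of them. The meridian is $a^pb^q$, where $|p|,|q|\le C\sinh\rho_\gamma\le C/\ell(\gamma)$ by (\ref{radius}). Attach a disk to the grid along this edge loop. The resulting complex has the same fundamental group as $W_\gamma$. For each lift $W$, its universal cover $Z_W$ contains the lifted grid on $\partial W$.

The vertices of $\Gamma_W$ are balls whose centres lie within $\varepsilon/4$ of $\partial W$. Map them equivariantly to nearby vertices of the grid, and map the edges of $\Gamma_W$ equivariantly to edge paths of bounded length. Replace the cone on $\Gamma_W$ by the mapping cylinder of $\Gamma_W\to Z_W$. Collapsing the simply connected subcomplexes $Z_W$ to points gives back $N$. So the new complex is simply connected, and $G$ acts freely on it.

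The quotient has $O(\vol M)$ cells, and all its 2-cells except the meridian disks have bounded perimeter. Collapsing a maximal tree, we get a presentation of $G$ of size $O(\vol M)$, apart from one relator $a^pb^q$ for each short $\gamma$. Here $a$ and $b$ are words of length $O(\vol W_\gamma)$. Introduce new generators for $a,a^2,a^4,\dots$ and for $b,b^2,b^4,\dots$, as far as the binary expansions of $p$ and $q$ require. The relator $a^pb^q$ is then replaced by generators and relators of total size $O(\vol W_\gamma+\log(1/\ell(\gamma)))$. Adding over $\gamma$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
A relator of length $k>3$ can be cut into relators of length three by adding $k-3$ generators. So Proposition \ref{up} gives $n(G)=O(h(M))$, and Proposition \ref{low} gives the opposite inequality. By Theorem \ref{TA}, $n(G)\le d(M)\le n(G)+1\le2n(G)$.
\end{proof}

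\section{Miscellany.\label{Misc}}

\subsection{Few generators imply few relators.}

Propositions \ref{low} and \ref{up} have a purely algebraic consequence.

\begin{corollary}
If the group of a closed orientable hyperbolic 3-manifold has a presentation with $n$ generators and any number of relators of length at most three, then it has a presentation of total length at most $Cn$.
\end{corollary}

\subsection{Fundamental domains.}

The next statement applies to fundamental domains of any shape and topological type.

\begin{corollary}
Let $M=\HH/G$ be closed and orientable, and let $D\subset\HH$ be a compact connected set whose translates cover $\HH$. Then $D$ meets at least $1+\vol(M)/2\pi$ other translates, and at least $h(M)/C$.
\end{corollary}

\begin{proof}
Replace $D$ by a small connected open neighbourhood, which does not change the set of $g$ with $gD\cap D\neq\varnothing$. By Lemma \ref{nerve}, the nontrivial elements of this set form $X^{\pm1}$ for a triangular set $X$. Since $G$ is torsion-free, there are $2|X|\ge2n(G)$ of them. Apply Theorems \ref{TB} and \ref{TC}.
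\end{proof}

\subsection{Dehn spheres.}

Let $d_0(M)$ and $t_0(M)$ be the least numbers of double curves and of triple points of a filling Dehn sphere of $M$. Every double curve contains a triple point, so $d_0(M)\le3t_0(M)$. By Theorems \ref{TA} and \ref{TC}, $d_0(M)\ge h(M)/C$ when $M$ is hyperbolic.

\begin{corollary}
Among closed orientable hyperbolic 3-manifolds with injectivity radius at least $i>0$, the numbers $d_0(M)$, $t_0(M)$ and $\vol(M)$ are comparable, with constants depending only on $i$.
\end{corollary}

\begin{proof}
Such a manifold has a triangulation with at most $C(i)\vol(M)$ tetrahedra \cite{KR}. Inflating it and piping the spheres together, as in \cite[\S\S5 and 8]{V}, gives a filling Dehn sphere with a bounded number of triple points for each tetrahedron. Theorem \ref{TB} gives $\vol(M)<4\pi d_0(M)$.
\end{proof}

The first round of pipings in the proof of Theorem \ref{TA} shows that, for every triangular set $X$, there is a nulhomotopic filling Dehn \textit{sphere} with all its labels in $X^{\pm1}\cup\{1\}$. The second round raises the genus. We do not know whether this can be avoided, nor whether $d_0(M)$ is comparable with $h(M)$ in the presence of very short geodesics.

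\subsection{The non-hyperbolic case.}

For $S^3$ we have $n=0$ and $d=1$, so the term $+1$ in Theorem \ref{TA} is needed. For the lens space $L(p,q)$, Hadamard's inequality gives $p\le3^{n}$, and binary expansion gives $n=O(\log p)$. Hence $d(L(p,q))$ is comparable with $\log p$. For general $M$ we have proved only the lower bound of Theorem \ref{TB}. We expect that an analogue of Theorem \ref{TC} holds, with additional terms for the Seifert pieces and for the logarithms of the gluing data.

\end{document}
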